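\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\PP{{\mathbb P}}
\def\HH{{\mathbb H}}
\newcommand{\cX}{{\mathcal X}}\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cH}{{\mathcal H}}\newcommand{\cT}{{\mathcal T}}
\newcommand{\bi}{\boldsymbol{i}}\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\conv}{conv}\DeclareMathOperator{\im}{Im}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Real curves and the refined tropical vertex via resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
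We give an elementary proof of Shustin's formulas, which express the invariants of the refined tropical vertex through signed counts of real rational curves in toric surfaces.
\end{abstract}

\maketitle

\section{Introduction}

The tropical vertex group consists of formal families of symplectic automorphisms of $(\C^*)^2$. Gross, Pandharipande and Siebert \cite{GPS} computed the commutators of its standard generators by counting rational curves, complex or tropical, with prescribed contacts along the boundary of a toric surface. Filippini and Stoppa \cite{FS} treated the $q$-deformed group. There the counts are replaced by the relative Block--G\"ottsche invariants $\widehat N_{\alpha,\alpha'}(q)$ (cf.\ \cite{BG}).

Shustin \cite{Sh} showed that these invariants, and hence the deformed commutators, are determined by real curves:
\begin{enumerate}
\item[(A)] up to an explicit factor, $\widehat N_{\alpha,\alpha'}(q)$ is the generating function of signed counts of oriented real rational curves sorted by quantum index, see Proposition \ref{pA};
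\item[(B)] if the unconstrained contact order is odd, then $\widehat N_{\alpha,\alpha'}(-1)$ is, up to an explicit sign, the Welschinger count of real rational curves through \emph{any} generic configuration of real and complex conjugate boundary points, see Proposition \ref{pB}.
\end{enumerate}
In \cite{Sh}, statement (A) is drawn from the work of Mikhalkin \cite{Mi1} and of Itenberg and Shustin \cite{IS}. Statement (B) is obtained near the tropical limit from the correspondence theorems of \cite{Mi,Sh06}. It is then carried to all generic configurations by classifying five kinds of degenerations and studying the deformations of each. For related results near the tropical limit, see \cite{AB,SS}.

In this note we prove both statements directly, with no analysis of degenerate curves. Each curve to be counted is a pair of polynomials $x(t),y(t)$, and the proof rests on two observations. First, the resultant of $x'$ and $y'$ governs both the Welschinger sign and the Jacobian of the evaluation map, so the signed count is a topological degree. Second, in logarithmic coordinates the evaluation map is proper outside finitely many hyperplanes \emph{through the origin}. Thus every generic configuration can be moved to the tropical limit without crossing a wall. In the limit, a reflection cancels the unwanted solutions, and the remaining equations are triangular. We use only the degree of a proper map, the implicit function theorem, Sylvester's determinant, and basic properties of semialgebraic sets.

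Several ingredients have precedents. Welschinger signs were interpreted through orientations of evaluation maps by Solomon \cite{So} (see also \cite{KLSW}), and Blomme \cite{Bl2} defined signs in this way for problems of type (A). Rotation numbers are used to compute signs in \cite{Mi1,IS2}. Our walls come from the Menelaus condition of \cite{Mi1}. Tropicalizing a parametrization and lifting the leading terms follows Tyomkin \cite{Ty} and Blomme \cite{Bl1}. The vanishing caused by real edges of even weight, and the doubling of the other even edges, go back to \cite{Mi,Sh06}.

Section \ref{s2} contains the common preparation. Statements (A) and (B) are formulated and proved in Sections \ref{s3} and \ref{s4}, which are independent of each other. The two resultant formulas are established in Section \ref{s5}.

\section{Tropical curves and polynomial curves}\label{s2}

Fix coprime positive integers $a,b$, a positive integer $k$, and ordered partitions $\alpha$ of $r=ka$ and $\alpha'$ of $p=kb$ into positive parts. Put $N=\#\alpha+\#\alpha'$. Let $g$ be the number of interior lattice points of the triangle $\conv\{(0,0),(r,0),(0,p)\}$, so that
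\begin{equation}\label{eg}2g=(p-1)(r-1)-(k-1).\end{equation}
We use the skew form $\langle(p_1,r_1),(p_2,r_2)\rangle=r_1p_2-p_1r_2$ on $\R^2$.

\subsection{The refined tropical invariant}
For $\lambda\in\R^N$, let $\cT(\lambda)$ be the set of parametrized rational plane tropical curves with the following $N+1$ labelled ends. For each part $\alpha_i$, an end of weight $\alpha_i$ goes down along the line $\{\lambda_i\}\times\R$. For each part $\alpha'_j$, an end of weight $\alpha'_j$ goes left along $\R\times\{\lambda_j\}$. The last end, the \emph{root}, has weight $k$ and direction $(b,a)$.

We orient all edges towards the root, and ``above'' means nearer to the root. By balancing, the weighted direction vector of an edge is the sum of the vectors $(0,\alpha_i)$, $(\alpha'_j,0)$ of the ends below it. A trivalent vertex $V$ with incoming vectors $m_1,m_2$ has multiplicity $\mu(V)=|\langle m_1,m_2\rangle|$. The invariant in the Filippini--Stoppa formula is
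\begin{equation}\label{eN}
\widehat N_{\alpha,\alpha'}(q)=\sum_{\Gamma\in\cT(\lambda)}\frac{\prod_{V\in\Gamma}[\mu(V)]_q}{\prod_i[\alpha_i]_q\prod_j[\alpha'_j]_q},
\qquad [n]_q=\frac{q^{n/2}-q^{-n/2}}{q^{1/2}-q^{-1/2}}.
\end{equation}
It is well known that this definition makes sense \cite{Mi,IM}. We recall the argument.

\begin{lemma}\label{ltrop}
For generic $\lambda$, the set $\cT(\lambda)$ is finite, its curves are trivalent with all $\mu(V)>0$, and the sum \eqref{eN} does not depend on $\lambda$.
\end{lemma}

\begin{proof}
The curves with a given tree having $v\le N-1$ vertices form a cone of dimension $v+1$, on which $\lambda$ is a linear map. This map has rank $N$ exactly when the tree is trivalent and all $\mu(V)>0$: each vertex is then the intersection of two known lines, whereas a vertex with $\mu(V)=0$ can slide.

Along a generic path in $\R^N$, the sum can therefore change only at a curve with one four-valent vertex. Let $m_1,m_2,m_3$ be the incoming vectors there. The moment $\ell=\langle m,w\rangle$ of an edge with vector $m$ through a point $w$ is additive at vertices, so it is a linear function of $\lambda$ determined by the ends below the edge. If the first two edges merge into an edge of length $l$, then
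$$\langle m_1,m_2\rangle\ell_3+\langle m_2,m_3\rangle\ell_1+\langle m_3,m_1\rangle\ell_2=l\,\langle m_1,m_2\rangle\langle m_3,m_1+m_2\rangle .$$
This tells on which side of the wall each of the three resolutions occurs. The jump of \eqref{eN} is thus a multiple of the cyclic sum of $[\langle m_1,m_2\rangle]_q[\langle m_3,m_1+m_2\rangle]_q$, which expands to zero.
\end{proof}

\subsection{The evaluation map}\label{s22}
Let $X_{a,b}$ be the toric surface of the triangle $\conv\{(0,0),(a,0),(0,b)\}$, and let $\Delta$ be the corresponding divisor class. The toric divisors $D_a=\{y=0\}$, $D_b=\{x=0\}$ and $D_{out}$ carry the coordinates $x$, $y$ and $y^b/x^a$, respectively.

We label the fixed points on $D_a$ and $D_b$ by sets $I$ and $J$; the letters $i$ and $j$ range over these sets. The set $S=I\sqcup J$ carries an involution $s\mapsto\bar s$ and multiplicities $\beta_s$. An index or a subset is \emph{real} if the involution preserves it. We need two settings.
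\begin{enumerate}
\item[(A)] Each part of $\alpha$ (resp.\ $\alpha'$) gives a real index $s$ in $I$ (resp.\ $J$), and $\beta_s$ equals this part.
\item[(B)] The number $k$ is odd. Odd parts are treated as in (A). An even part gives two indices $s\ne\bar s$, and $\beta_s=\beta_{\bar s}$ is half of the part. Exchanging $x$ and $y$ if necessary, we assume that $p$ is odd.
\end{enumerate}
In both settings we can fix a real index $o\in J$. Put $m_i=(0,\beta_i)$, $m_j=(\beta_j,0)$, $\eps_i=1$, $\eps_j=-1$, and write $m_A=(p_A,r_A)=\sum_{s\in A}m_s$ for $A\subset S$.

Consider the real vector space $E=\{v\in\C^S: v_{\bar s}=\overline{v_s}\}$, and identify $E\cap\R^S$ with $\R^N$. For $\bt=(t_s)\in E$, put $\Pi=\prod_{i,j}(t_i-t_j)$, and set
$$\cX=\{(c,\bt)\in\R^*\times E:\ t_o=0,\ \Pi\ne0\},\qquad \cZ=E\cap(\C^*)^S .$$
A point of $\cX$ defines the real curve
\begin{equation}\label{exy}x(t)=\prod_j(t-t_j)^{\beta_j},\qquad y(t)=c\prod_i(t-t_i)^{\beta_i}\end{equation}
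of class $k\Delta$. It meets $D_{out}$ only at $t=\infty$, with multiplicity $k$. The evaluation map $F:\cX\to\cZ$ is given by $z_i=x(t_i)$, $z_j=y(t_j)$.

Let $H$ be the symmetric matrix of the quadratic form
\begin{equation}\label{eH}
\sum_{i,j}\beta_i\beta_j\frac{(v_i-v_j)^2}{t_i-t_j},\qquad v\in\C^S.
\end{equation}
Its rows sum to zero, so all its principal minors of size $\#S-1$ have the same value $h$. This value is real for $\bt\in E$. Differentiation gives
$$\beta_i\frac{dz_i}{z_i}=(H\,d\bt)_i,\qquad -\beta_j\frac{dz_j}{z_j}=(H\,d\bt)_j-\beta_j\frac{dc}{c},$$
and the sum of all these forms is $-p\,dc/c$. Hence
\begin{equation}\label{eJ}\det dF=\mathrm{const}\cdot h\,c^{-1}\prod_sz_s,\qquad\mathrm{const}\ne0.\end{equation}

For polynomials $f_1,f_2$, put $R(f_1,f_2)=\prod(\theta_2-\theta_1)$, where $\theta_1$ and $\theta_2$ run over the roots of $f_1$ and $f_2$ with multiplicities. Put also
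$$\delta=\frac1r\sum_i\beta_it_i-\frac1p\sum_j\beta_jt_j .$$
Then, as $t\to\infty$,
\begin{equation}\label{einf}y^b/x^a=c^b\bigl(1-kab\,\delta\,t^{-1}+\dots\bigr).\end{equation}

Call $\bt\in\C^S$ \emph{separated} if the $t_s$ are real and distinct, with $t_j<t_i$ for all $i,j$. For such $\bt$, the form \eqref{eH} is positive definite on $\{v_o=0\}$, so $h>0$. Also $\delta>0$, and $R(xx',yy')>0$ by Rolle's theorem. Since $E$ is Zariski dense in $\C^S$, the zero set of $h\,\delta\,R(xx',yy')$ has positive codimension in $\cX$. We call $z\in\cZ$ \emph{generic} if
\begin{itemize}
\item $z$ lies outside the Zariski closure of the image of this zero set;
\item $z_s\ne\pm z_{s'}$ for $s\ne s'$;
\item $\Log z=(\log|z_s|)\in\R^N$ lies on none of the walls defined below.
\end{itemize}
Over a generic $z$, the $t_s$ are distinct. Both $(x,y)$ and $(x^2,y^2)$ are then immersions $\PP^1\to X_{a,b}$, and each of their points on a toric divisor has a single preimage. So they are birational onto curves which are smooth along the toric divisors.

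Put $\ell_A(\lambda)=\sum_{s\in A}\eps_s\beta_s\lambda_s$. A \emph{wall} is a set $\{\ell_A=\theta\ell_S\}\subset\R^N$, where $A\subset S$ satisfies $m_A=\theta m_S$ with $0<\theta<1$. It is a hyperplane, because $\lambda_o$ enters $\ell_A-\theta\ell_S$ with a nonzero coefficient. The walls cut $\R^N$ into open convex cones, called \emph{chambers}.

\begin{lemma}\label{ldeg}
For generic $z$, the fiber $F^{-1}(z)$ is finite. If $\varphi$ is a locally constant function on $\cX$, then $\sum_{F^{-1}(z)}\varphi\cdot\sign h$ depends only on the chamber of $\Log z$ and on the signs of the $z_s$ with $s$ real.
\end{lemma}

\begin{proof}
A chamber and a choice of signs define a connected open subset of $\cZ$. By \eqref{eJ} and the invariance of the degree, it suffices to show that $F$ is proper over this subset. Take a sequence in $\cX$ whose images converge in it. Put $D=\max|t_s|$, $u_s=t_s/D$, $X=p\log D$ and $Y=\log|c|+r\log D$. Then
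\begin{equation}\label{elog}
\log|z_i|=X+\sum_j\beta_j\log|u_i-u_j|,\qquad\log|z_j|=Y+\sum_i\beta_i\log|u_i-u_j|.
\end{equation}
Pass to a subsequence along which all $u_s$ converge, and divide $S$ into classes $A$ according to the limit $u_A$. There are at least two classes, since $u_o=0$. In $\ell_A(\Log z)$, the terms with $i,j\in A$ cancel, which leaves
$$\ell_A(\Log z)=r_AX-p_AY+\sum_{B\ne A}\langle m_A,m_B\rangle\log|u_A-u_B|+o(1).$$
Similarly, $\ell_S(\Log z)=rX-pY$. If all the $m_A$ were parallel, the limit of $\Log z$ would lie on a wall. So two of them are independent, and $X,Y$ are bounded. The numbers $\log|u_i-u_j|$ are bounded from above, hence by \eqref{elog} also from below. Thus the subsequence stays in a compact subset of $\cX$.
\end{proof}

Let $\HH$ be the open upper half-plane. For each $t\in\HH$ with $x(t),y(t)\in\R$, take the intersection number of the branches of the curve \eqref{exy} at $t$ and at $\bar t$. Denote the sum of these numbers by $e(x,y)$. For a nodal curve, this is the number of elliptic (solitary) nodes. Define monic polynomials $x_0,y_0,P,Q$ by
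$$x_0=\prod_j(t-t_j)^{\beta_j-1},\quad y_0=\prod_i(t-t_i)^{\beta_i-1},\quad x'=p\,x_0P,\quad y'=rc\,y_0Q.$$
The next lemma is proved in Section \ref{s5}.

\begin{lemma}\label{lsign}
At every point of $\cX$ lying over a generic $z$,
\begin{align}
\sign R(P,Q)&=\sign(h\,\Pi),\label{es1}\\
(-1)^{e(x,y)}&=(-1)^g\sign\bigl(\delta^{k-1}R(x',y')\bigr).\label{es2}
\end{align}
\end{lemma}

\subsection{The tropical limit}\label{s23}
Since a chamber is an open cone, it contains an integral point $\lambda$ which is generic in the sense of Lemma \ref{ltrop}. For a generic $\zeta\in\cZ$, put
$$z_s(T)=\zeta_sT^{\lambda_s},\qquad T\to+\infty.$$
For large $T$, the point $z(T)$ is generic and $\Log z(T)$ lies in the given chamber. By Lemma \ref{ldeg}, it is enough to count curves over such points. We may moreover take $\zeta$ outside any given set of measure zero.

A \emph{tree} $\cH$ is a family of nonempty subsets of $S$, called \emph{clusters}, such that $S$ and all singletons are clusters, any two clusters are nested or disjoint, and the involution takes clusters to clusters. Each cluster $B\ne S$ has a \emph{parent} $B^+$, the least cluster strictly containing it. We write $s\vee s'$ for the least cluster containing $s$ and $s'$, and define $A\vee s$ likewise. We equip a tree with two kinds of data.
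\begin{itemize}
\item \emph{Exponents}: a real number $d$, and real numbers $d_A=d_{\bar A}$ for the clusters with $\#A>1$, strictly increasing with respect to inclusion.
\item \emph{Coefficients}: a number $\gamma\in\R^*$, and complex numbers $\tau_B=\overline{\tau_{\bar B}}$ for the clusters $B\ne S$, such that the numbers of the children of each cluster are distinct and sum to zero.
\end{itemize}
The coefficients range over an open subset of a real vector space of dimension $\#S$. Put $\tau_{ss'}=\tau_B-\tau_{B'}$, where $B\ni s$ and $B'\ni s'$ are children of $s\vee s'$. If
\begin{equation}\label{easy}c\sim\gamma T^d,\qquad t_s-t_{s'}\sim\tau_{ss'}T^{d_{s\vee s'}},\end{equation}
then the leading terms of the equation $F=z(T)$ read
\begin{align}
\lambda_i&=\sum_j\beta_jd_{i\vee j},&\lambda_j&=d+\sum_i\beta_id_{i\vee j},\label{eexp}\\
\zeta_i&=\prod_j\tau_{ij}^{\beta_j},&\zeta_j&=\gamma\prod_i\tau_{ji}^{\beta_i}.\label{ecoef}
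\end{align}
Write \eqref{ecoef} as $\zeta=F_\cH(\gamma,\tau)$. We take $\zeta$ to be a regular value of each of the finitely many maps $F_\cH$.

\begin{lemma}\label{llift}
For large $T$, the asymptotics \eqref{easy} give a bijection between $F^{-1}(z(T))$ and the set of trees with exponents and coefficients satisfying \eqref{eexp} and \eqref{ecoef}. Under this bijection, $\sign\det dF$ equals $\sign\det dF_\cH$ up to a factor depending only on $\cH$.
\end{lemma}

\begin{proof}
For large $T$, the fibers form finitely many continuous semialgebraic branches. Along a branch, $c$ and each $t_s-t_{s'}$ are asymptotic to nonzero multiples of powers of $T$. The exponents of the differences satisfy the ultrametric inequality, and the corresponding balls form a tree. The leading terms then have the form \eqref{easy} and satisfy \eqref{eexp} and \eqref{ecoef}.

Conversely, fix a tree and exponents satisfying \eqref{eexp}. Substitute
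$$c=\gamma T^d,\qquad t_s=\sum_{s\in B\ne S}\tau_BT^{d_{B^+}},$$
and translate all $t_s$ to get $t_o=0$. This is a linear change of variables, invertible for all $T>0$, whose orientation depends only on $\cH$. It turns $F=z(T)$ into $F_T(\gamma,\tau)=\zeta$, where the polynomial map $F_T$ tends coefficientwise to $F_\cH$. Every solution of \eqref{ecoef} is nondegenerate. By the implicit function theorem, it is the limit of exactly one branch, and the Jacobians of $F_T$ and $F_\cH$ there have the same sign.
\end{proof}

Call a tree \emph{reduced} if each real cluster contains a real index. In setting (A), all trees are reduced. Given a reduced tree with exponents, place each cluster $A$ with $\#A>1$ at the point
$$w_A=(0,d)+d_Am_A+\sum_{s\notin A}d_{A\vee s}\,m_s\in\R^2,$$
and attach to the parent of each singleton $\{s\}$ a ray in the direction $-m_s$. Then $w_{\bar A}=w_A$ and $w_{B^+}-w_B=(d_{B^+}-d_B)m_B$. The quotient by the involution is a tropical curve $\Gamma$ without bivalent vertices. The edge leaving $B$ has vector $m_B$ if $B$ is real, and $2m_B$ otherwise. Equations \eqref{eexp} say precisely that $\Gamma\in\cT(\lambda)$. Conversely, a curve $\Gamma\in\cT(\lambda)$ and a reduced tree covering its underlying graph determine the exponents uniquely.

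Assume \eqref{eexp}, so that $\Gamma$ is trivalent. Over each vertex $V$, choose a cluster and two nonconjugate children $B,B'$ of it, and put $\rho_V=\tau_B-\tau_{B'}$. There are three possibilities.
\begin{itemize}
\item $V$ is \emph{real}: the cluster has two real children, and $\rho_V\in\R^*$. We order them so that $\langle m_B,m_{B'}\rangle=\mu(V)$.
\item $V$ is \emph{mixed}: the cluster has three children $B,\bar B,B'$, with $B'$ real. Here $\rho_V\in\C\setminus\R$ and $|\langle m_B,m_{B'}\rangle|=\mu(V)/2$.
\item $V$ is \emph{imaginary}: the cluster is not real and has two children. Here $\rho_V\in\C^*$ and $|\langle m_B,m_{B'}\rangle|=\mu(V)/4$.
\end{itemize}
The numbers $\gamma$ and $\rho_V$ are coordinates on the space of coefficients. Put $Z_A=\prod_{s\in A}\zeta_s^{\eps_s\beta_s}$.

\begin{lemma}\label{lred}
Let $\cH$ be a reduced tree with exponents satisfying \eqref{eexp}.

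{\rm(1)} The system obtained from \eqref{ecoef} by raising the $s$-th equation to the power $\beta_s$, for all $s$, is equivalent to the triangular system
\begin{equation}\label{etri}
Z_S=\pm\gamma^{-p},\qquad Z_B=\Phi_V\cdot\rho_V^{\langle m_B,m_{B'}\rangle}\quad(V\in\Gamma).
\end{equation}
Here $\Phi_V$ is, up to sign, a Laurent monomial in $\gamma$ and in the differences of the $\tau$'s at the vertices above $V$.

{\rm(2)} Along the branch given by a solution of \eqref{ecoef}, one has $\sign h=\prod_{V\ \mathrm{real}}\sign\rho_V$.
\end{lemma}

\begin{proof}
{\bf(1)} Multiply the equations with $s\in B$, taken to the powers $\eps_s\beta_s$. The factors with both indices in $B$ cancel up to sign, and we obtain
$$Z_B=\pm\gamma^{-p_B}\prod_{s\in B,\ s'\notin B}\tau_{ss'}^{\langle m_s,m_{s'}\rangle}.$$
The same holds for $S$ in place of $B$. Since $\langle m_B,m_{\bar B}\rangle=0$, these equations have the form \eqref{etri}. Conversely, the equations for a cluster and for its chosen child imply those for its other children, by conjugation and division. Descending from $S$, we recover the equations for all singletons.

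{\bf(2)} Pick an index $s(B)$ in each cluster $B$. For each unordered pair of nonconjugate children $B,B'$ of a cluster $A$, put $\eta_{BB'}=T^{-d_A/2}(v_{s(B)}-v_{s(B')})$. These are coordinates on $\{v_o=0\}$. The transition matrix is real, so it does not affect the sign of the determinant of \eqref{eH}. The exponents decrease strictly down the tree, and $\langle m_B,m_{\bar B}\rangle=0$. Hence, in the new coordinates, \eqref{eH} tends to the nondegenerate diagonal form
$$\sum\frac{\langle m_B,m_{B'}\rangle}{\tau_B-\tau_{B'}}\,\eta_{BB'}^2 .$$
A real vertex contributes the entry $\mu(V)/\rho_V$. Any other vertex contributes two complex conjugate entries.
\end{proof}

\section{Refined invariants and the quantum index}\label{s3}

Choose generic points with positive coordinates on $D_a$ and $D_b$, one for each part of $\alpha$ and $\alpha'$. Consider the real maps $\PP^1\to X_{a,b}$ of class $2k\Delta$ which have contacts of orders $2\alpha_i$, $2\alpha'_j$ with the toric divisors at these points, and a contact of order $2k$ with $D_{out}$, all at real marked points of $\PP^1$. An \emph{oriented curve} $\xi$ is an isomorphism class of such maps with a chosen half of $\PP^1_\C\setminus\PP^1_\R$. Its \emph{quantum index} $\varkappa(\xi)$ is $\pi^{-2}$ times the integral of $d\log|x|\wedge d\log|y|$ over this half \cite{Mi1}.

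The sign of $\xi$ is $w^+(\xi)=(-1)^{e_++n_-}$. Here $e_+$ is the total intersection number of the pairs of conjugate branches centered in $\R_{>0}^2$. The number $n_-$ counts the contact points of order divisible by $4$ at which the boundary orientation of the chosen half is opposite to the counterclockwise orientation of the boundary of the positive quadrant. Let $W^\varkappa$ be the sum of the signs of the oriented curves of quantum index $\varkappa$.

\begin{proposition}[cf.\ {\cite[Proposition 3.2]{Sh}}]\label{pA}
For any generic choice of the points,
\begin{multline}\label{eA}
(-1)^g\sum_\varkappa(-1)^{k^2ab/2-\varkappa/4}\,W^\varkappa q^{\varkappa/4}\\
=\widehat N_{\alpha,\alpha'}(q)\prod_i[\alpha_i]_q\prod_j[\alpha'_j]_q\cdot(q^{1/2}-q^{-1/2})^{N-1}.
\end{multline}
In particular, the numbers $W^\varkappa$ do not depend on this choice.
\end{proposition}

\begin{proof}
{\bf(1)} We use setting (A), and write the coordinates of the fixed points as $z_s^2$. Put the contact with $D_{out}$ at $t=\infty$, and let the chosen half be $\HH$. The two coordinates of the map are then squares of real polynomials. After a unique change $t\mapsto ut+v$ with $u>0$, the map becomes $(x^2,y^2)$, with $x,y$ as in \eqref{exy} and $c>0$. So the oriented curves are the points of $\cX$ with $c>0$ lying over the $2^N$ points $(\pm z_s)$.

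For real $t_j<t_i$, the map $t\mapsto(\arg(t-t_j),\arg(t-t_i))$ takes $\HH$ diffeomorphically onto a triangle of area $\pi^2/2$, preserving orientation. It has the same Jacobian as $t\mapsto(\log|t-t_j|,\log|t-t_i|)$. By bilinearity,
\begin{equation}\label{eQI}
\varkappa=2\sum_{i,j}\beta_i\beta_j\sign(t_i-t_j),\qquad\frac{k^2ab}2-\frac\varkappa4=\sum_{t_i<t_j}\beta_i\beta_j .
\end{equation}

{\bf(2)} Squaring is a local isomorphism of $(\C^*)^2$, and the preimage of $\R^2_{>0}$ is $(\R^*)^2$. Hence $e_+=e(x,y)$. The two orientations agree at $t_i$, $t_j$ and $\infty$ if and only if $(xx')(t_i)$, $-(yy')(t_j)$ and $\delta$, respectively, are positive; for the last case see \eqref{einf}. Since $yy'$ has odd degree,
$$(-1)^{n_-}=\sign\bigl(\delta^{k-1}R(xx',y_0)R(x_0,yy')\bigr).$$
Multiply this by \eqref{es2}, expand $R$ multiplicatively, and drop the squares:
$$w^+=(-1)^g\sign\bigl(R(P,Q)\,R(x_0,y_0)R(x,y_0)R(x_0,y)\bigr).$$
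In the last three factors, $t_i-t_j$ has total exponent $\beta_i\beta_j+1$ modulo $2$. By \eqref{es1} and \eqref{eQI},
$$(-1)^g(-1)^{k^2ab/2-\varkappa/4}\,w^+=\sign h .$$
Thus the left-hand side of \eqref{eA} is $\sum_\xi q^{\varkappa(\xi)/4}\sign h$.

{\bf(3)} The functions $\varkappa$ and $\sign c$ are locally constant on $\cX$. By Lemma \ref{ldeg}, we may compute the last sum over the points $(\pm z_s(T))$. By Lemma \ref{llift}, for each $\Gamma\in\cT(\lambda)$ we have to solve \eqref{ecoef} in absolute values, with $\gamma>0$. System \eqref{etri} then determines $\gamma$ and all $|\rho_V|$ uniquely, and leaves the signs of the $\rho_V$ free. Formula \eqref{eQI} gives $\varkappa=2\sum_V\mu(V)\sign\rho_V$, and Lemma \ref{lred} gives $\sign h=\prod_V\sign\rho_V$. So $\Gamma$ contributes $\prod_V(q^{\mu(V)/2}-q^{-\mu(V)/2})$. Since $\Gamma$ has $N-1$ vertices, \eqref{eA} follows.
\end{proof}

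\begin{remark}
The factor $(-1)^g$ is part of the normalization in \cite[Definition 2.7]{IS}. It is omitted in \cite[Proposition 3.2]{Sh}, but it is needed. For $a=b=1$, $k=3$ and $\alpha=\alpha'=(3)$, the only curve is $(t^6,(t-1)^6)$, up to scaling the axes. Its two orientations have $e_+=1$, $n_-=0$ and $\varkappa=\pm18$. The sum over $\varkappa$ in \eqref{eA} is then $q^{-9/2}-q^{9/2}$, the negative of the right-hand side.
\end{remark}

\section{The value at $q=-1$}\label{s4}

Let $k$ be odd. For each odd part $n$ of $\alpha$ (resp.\ $\alpha'$), choose a real point of $D_a$ (resp.\ $D_b$) and prescribe the contact order $n$ there. For each even part $n$, choose a pair of conjugate points on the same divisor and prescribe the contact order $n/2$ at both. Denote this configuration by $z$.

Consider the isomorphism classes of real maps $\PP^1\to X_{a,b}$ of class $k\Delta$ which have these contacts at marked points of $\PP^1$, real or conjugate accordingly, and a contact of order $k$ with $D_{out}$ at one more real marked point. The \emph{Welschinger sign} of such a map is $w=(-1)^e$, where $e$ is the total intersection number of the pairs of conjugate branches at the real points of the image. Let $W(z)$ be the sum of these signs.

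\begin{proposition}[{\cite[Propositions 4.1 and 5.1]{Sh}}]\label{pB}
For odd $k$ and any generic $z$,
$$\widehat N_{\alpha,\alpha'}(-1)=(-1)^{(k-1)/2}\,W(z).$$
In particular, $W(z)$ does not depend on $z$.
\end{proposition}

\begin{proof}
{\it Step 1: the count is a degree.} We use setting (B). Put the contact with $D_{out}$ at $t=\infty$. Since $p$ is odd, a unique real affine change of $t$ makes $x$ monic and $t_o=0$. So the curves to be counted are the points of $F^{-1}(z)$. All real roots of $x_0$ and $y_0$ have even multiplicities, hence $R(x',y')$ and $R(P,Q)$ have the same sign. Lemma \ref{lsign} gives
\begin{equation}\label{ew}w=(-1)^g\sign(h\,\Pi).\end{equation}
The sign of $\Pi$ is locally constant on $\cX$, so Lemma \ref{ldeg} applies to $W$.

Choose $\lambda$ in the chamber of $\Log z$, and $\zeta$ with the same signs as $z$ at the real indices, as in Section \ref{s23}. Consider the group $G=\{\theta\in E:\theta_s^{\beta_s}=1\text{ for all }s\}$. Its order is the product of the halves of the even parts. Multiplication by $\theta\in G$ changes neither the absolute values of the coordinates nor the coordinates with real indices. Therefore
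\begin{equation}\label{eav}\#G\cdot W(z)=\sum_{\theta\in G}W(\theta z(T)).\end{equation}
We evaluate the right-hand side by Lemma \ref{llift}. Call a cluster or an edge \emph{even} if its vector lies in $2\Z^2$, and \emph{odd} otherwise.

\smallskip
{\it Step 2: a tree with an even real cluster $A$ contributes zero.} Real indices have odd $\beta_s$, and the other indices of $A$ come in pairs. So $\#(A\cap I)$ and $\#(A\cap J)$ are even. Consider the reflection which replaces $\tau_B$ by $-\tau_B$ for all clusters $B\subsetneq A$. It reverses $\tau_{ss'}$ for $s,s'\in A$ and fixes the other $\tau_{ss'}$. Hence it preserves $F_\cH$, $\gamma$, and the leading coefficient of $\Pi$. Its determinant is $(-1)^{\#A-1}=-1$, so it reverses the sign of $\det dF_\cH$. By Lemma \ref{llift}, \eqref{eJ} and \eqref{ew}, it pairs curves with opposite Welschinger signs.

\smallskip
{\it Step 3: the number of the remaining curves.} A tree without even real clusters is reduced. In the corresponding curve $\Gamma\in\cT(\lambda)$, the even edges are exactly those covered by nonreal clusters. Children of a nonreal cluster are nonreal, so $\Gamma$ has no \emph{bad} vertex, that is, no vertex where two odd edges merge into an even one. Conversely, let $\Gamma$ have no bad vertex. The trees without even real clusters which cover it are obtained by doubling the even edges. At each vertex with two even incoming edges, which is then imaginary, there are two ways to match the doubled edges.

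Summation over $\theta$ in \eqref{eav} replaces \eqref{ecoef} by the triangular system \eqref{etri}. We solve it from the root down.
\begin{itemize}
\item There is one $\gamma$, since $p$ is odd.
\item At a real vertex, all three edges are odd. So $\mu(V)$ is odd, and there is one real $\rho_V$.
\item At a mixed vertex, there are $\mu(V)/2$ values of $\rho_V$. For almost all $\zeta$ they are nonreal, because $Z_B\in\C^*$ varies independently of the left-hand sides of the preceding equations.
\item At an imaginary vertex, there are $\mu(V)/4$ values of $\rho_V$ for each of the two matchings.
\end{itemize}
Altogether, $\Gamma$ accounts for $\prod_{\mu(V)\ \mathrm{even}}\mu(V)/2$ curves on the right-hand side of \eqref{eav}.

\smallskip
{\it Step 4: their sign.} Order the incoming vectors $(p_1,r_1),(p_2,r_2)$ at each vertex so that $\mu(V)=r_1p_2-p_1r_2$, and put $n_V=p_1r_2$. Any vertical end and any horizontal end merge at exactly one vertex. Hence
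$$pr=\sum_V(r_1p_2+p_1r_2)=M+2\sum_Vn_V,\qquad M=\sum_V\mu(V).$$
Only pairs of real indices $i,j$ affect the sign of $\Pi$, and such pairs merge at real vertices. The numbers of real indices from $I$ and $J$ in a real cluster $B$ have the parities of $r_B$ and $p_B$. So a real vertex contributes to $\sign\Pi$ the factor
$$\sign\bigl(\rho_V^{r_1p_2}(-\rho_V)^{p_1r_2}\bigr)=(-1)^{n_V}\sign\rho_V.$$
At the other vertices, $n_V$ is even. By \eqref{ew}, Lemma \ref{lred}(2) and \eqref{eg}, all the curves over $\Gamma$ have the sign
$$w=(-1)^{g+(M-pr)/2}=(-1)^{(k-1)/2}\,\bi^{M+1-p-r},\qquad\bi^2=-1.$$
Thus
\begin{equation}\label{eW}
(-1)^{(k-1)/2}W(z)=\frac1{\#G}\sum_\Gamma\bi^{M+1-p-r}\prod_{\mu(V)\ \mathrm{even}}\frac{\mu(V)}2,
\end{equation}
where $\Gamma$ ranges over the curves in $\cT(\lambda)$ without bad vertices.

\smallskip
{\it Step 5: comparison with \eqref{eN}.} Let $q^{1/2}\to\bi$, and put $u=[2]_q/\bi$, so that $u\to0$. Then $[n]_q\to\bi^{n-1}$ for odd $n$, and $[n]_q\sim\bi^{n-1}\frac n2u$ for even $n$.

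Take any $\Gamma\in\cT(\lambda)$. At a vertex, the number of even incoming edges minus the number of even outgoing edges is $0$ if $\mu(V)$ is odd, $-1$ if $V$ is bad, and $1$ otherwise. The root is odd. Summing over the vertices, we see that the number of even $\mu(V)$ equals the number of even parts plus twice the number of bad vertices. So the term of $\Gamma$ in \eqref{eN} tends to zero if $\Gamma$ has a bad vertex. Otherwise the powers of $u$ cancel, and the exponent of $\bi$ is $(M-N+1)-(p+r-N)$. The limit is then the term of $\Gamma$ in \eqref{eW}.
\end{proof}

\section{Welschinger signs and resultants}\label{s5}

It remains to prove Lemma \ref{lsign}. No quantity in \eqref{es1} or \eqref{es2} depends on $c$, so we put $c=1$.

\begin{proof}[Proof of \eqref{es1}]
We show that $h\,\Pi=C\cdot R(P,Q)$ identically in $\bt\in\C^S$, with a constant $C>0$. Assume that the $t_s$ are distinct, and put $x_1=x/x_0$, $y_1=y/y_0$. Identify $v\in\C^S$ with a pair of polynomials $K,L$ of degrees less than $\#I$ and $\#J$, respectively, by
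$$\frac K{y_1}=\sum_i\frac{\beta_iv_i}{t-t_i},\qquad\frac L{x_1}=\sum_j\frac{\beta_jv_j}{t-t_j}.$$
Let $\Lambda$ be the diagonal matrix with entries $\beta_i$ on $I$ and $0$ on $J$, and let $\eps$ be a parameter. Since $pP/x_1=\sum_j\beta_j/(t-t_j)$ and $rQ/y_1=\sum_i\beta_i/(t-t_i)$, comparing residues gives
$$\frac{Kx_1+Ly_1}{x_1y_1}=\sum_s\frac{\beta_sv_s}{t-t_s},\qquad
\frac{K(pP+\eps x_1)-L\,rQ}{x_1y_1}=\sum_s\frac{((H+\eps\Lambda)v)_s}{t-t_s}.$$
The numerators on the left are Sylvester maps of $(K,L)$. Their determinants are the corresponding resultants, where $Q$ is given the formal degree $\#I=\deg Q+1$. Taking the ratio of these determinants, we get
$$\frac{\det(H+\eps\Lambda)}{\prod_s\beta_s}=\pm\frac{\eps\,r^{\#J}}{\Pi}\prod_{Q(\theta)=0}(pP+\eps x_1)(\theta),$$
with a sign independent of $\bt$. The coefficient of $\eps$ in $\det(H+\eps\Lambda)$ is $rh$. Hence $h\,\Pi=C\cdot R(P,Q)$ with a constant $C\ne0$. For separated $\bt$, the numbers $h$, $\Pi$ and $R(P,Q)$ are positive, so $C>0$.
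\end{proof}

\begin{proof}[Proof of \eqref{es2}]
Put $f=(x,y)$, and consider the vector field
$$\Psi(t)=(\Psi_1,\Psi_2)=\frac{\im f(t)}{\im t}$$
on $\HH$. It extends smoothly to $\R$, where it equals $(x',y')\ne0$. Its zeros are the finitely many points which contribute to $e(x,y)$.

Let $t_*$ be such a zero. The intersection number of the branches at $t_*$ and $\bar t_*$ is the number of solutions of $(f(t)-f(t'))/2\bi=v$ near $(t_*,\bar t_*)$, for a small generic $v\in\R^2$. The involution $(t,t')\mapsto(\overline{t'},\bar t)$ permutes these solutions, and its fixed points are the solutions of $\im f(t)=v$. So the intersection number has the parity of the index of $\Psi$ at $t_*$. Consequently, $e(x,y)$ has the parity of the winding number of $\Psi$ along the boundary of a large half-disc. Counting the crossings of the ray $\{\Psi_1=0,\ \Psi_2<0\}$, we obtain
\begin{equation}\label{ewind}(-1)^{e(x,y)}=\prod\sign\Psi_2,\end{equation}
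where the product is over the zeros of $\Psi_1$ on this boundary, with multiplicities.

The real segment contributes the sign of $\prod_{x'(\theta)=0}y'(\theta)$, since the nonreal roots $\theta$ come in conjugate pairs. By \eqref{eg}, this sign is
$$(-1)^{(p-1)(r-1)}\sign R(x',y')=(-1)^{k-1}\sign R(x',y').$$

Near infinity we use the real coordinate $\sigma=x^{1/p}=t-\frac1p\sum_j\beta_jt_j+O(t^{-1})$, and take the arc to be $|\sigma|=\varrho$ with $\varrho$ large. On this arc, $\Psi_1$ has simple zeros at $\sigma=\varrho e^{\pi\bi l/p}$, $0<l<p$. Since $y=\sigma^r-r\delta\sigma^{r-1}+O(\sigma^{r-2})$, at the $l$-th zero we have
$$\im y=\varrho^r\sin\frac{\pi lr}p-r\delta\varrho^{r-1}\sin\frac{\pi l(r-1)}p+O(\varrho^{r-2}).$$
Let $g_l$ be the number of integers strictly between $0$ and $lr/p$. The sign of $\im y$ is $(-1)^{g_l}$ if $lr/p\notin\Z$. It is $(-1)^{g_l}\sign(-\delta)$ for the other $k-1$ values of $l$. Since $\sum_lg_l=g$, the arc contributes $(-1)^g\sign(-\delta)^{k-1}$ to \eqref{ewind}. The product of the two contributions gives \eqref{es2}.
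\end{proof}

\end{document}
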